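\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\DIM}{DIM}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[The $z$-measures for wreath products]
{A short derivation of the $z$-measures for wreath products of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Strahov found a product formula for the $z$-measures, which encode the
characters of the generalized regular representations of the wreath product of
a compact group with the infinite symmetric group. We prove this formula by
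applying one central operator to one explicit vector. The proof uses the Schur
orthogonality relations, a degree count for a product of Vandermonde
determinants, and the hook length formula. It needs no symmetric functions,
character formulas or branching rules.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Formulation of the theorem and description of the proof}
Kerov, Olshanski, and Vershik \cite{KOV} based harmonic analysis on the infinite
symmetric group $S_\infty$ on a deformation of its biregular representation.
The character of the deformed representation is encoded by probability measures
on Young diagrams, known as the $z$-measures; the survey by Olshanski
\cite{Olshanski} is an introduction to this theory. Strahov carried the
construction over to the wreath product $S_\infty(G)$ of a group $G$ with
$S_\infty$, first for finite $G$ \cite{StrahovFinite} and then for compact $G$
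\cite{Strahov}. The main result of Ref.~\cite{Strahov} is a product formula for
the corresponding $z$-measures. Our aim is to give a simpler proof of it.

\subsubsection{The $z$-measures for $S_n(G)$}
Throughout the paper $G$ is a compact group, and
$z:G\to\C\setminus\{0\}$ is a continuous central function. We write
$\widehat G$ for the unitary dual of $G$, and $\chi^\zeta$ for the character of
$\zeta\in\widehat G$. With $dg$ the normalized Haar measure, set
$$
\alpha(\zeta)=\int_G z(g)\overline{\chi^\zeta(g)}\,dg,\qquad
I=\int_G|z(g)|^2dg,
$$
and $(I)_n=I(I+1)\cdots(I+n-1)$. The irreducible representations of
$S_n(G)=G^n\rtimes S_n$ are indexed by the set $\Y_n(\widehat G)$ of families
$\Lambda=(\Lambda(\zeta))_{\zeta\in\widehat G}$ of Young diagrams with $n$ boxes
in total. Their characters and dimensions are denoted by $\chi^\Lambda$ and
$\DIM\Lambda$. A box $\Box$ in row $i$ and column $j$ of a diagram $\lambda$ has
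content $c(\Box)=j-i$ and hook length $h(\Box)=\lambda_i-j+\lambda'_j-i+1$,
where $\lambda_i$ and $\lambda'_j$ are the lengths of that row and column.

The function $z$ determines a generalized regular representation $T_z$ with
character $\chi_z$. Both are defined in Section \ref{SecRep}.

\begin{defn}\label{DefM}
The $z$-measure $M_z^{(n)}$ on $\Y_n(\widehat G)$ is given by the coefficients
of the expansion
$$
\chi_z\big|_{S_n(G)}=\sum_{\Lambda\in\Y_n(\widehat G)}
M_z^{(n)}(\Lambda)\,\frac{\chi^\Lambda}{\DIM\Lambda}.
$$
\end{defn}

\begin{thm}[{Strahov \cite[Theorem 1.2]{Strahov}}]\label{ThmMain}
For every $n\geq1$, $M_z^{(n)}$ is a probability measure, and
\begin{equation}\label{Main}
M_z^{(n)}(\Lambda)=\frac{n!}{(I)_n}\prod_{\zeta\in\widehat G}\;
\prod_{\Box\in\Lambda(\zeta)}
\frac{|\alpha(\zeta)+c(\Box)|^2}{h(\Box)^2},
\qquad\Lambda\in\Y_n(\widehat G).
\end{equation}
\end{thm}

\subsubsection{The idea of the proof}
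The theorem amounts to finding the scalar by which a certain central function
$\varphi_n$ on $S_n(G)$ acts in an irreducible representation. A scalar can be
read off from any nonzero vector. Building an element of $S_n(G)$ by inserting
the points $1,\ldots,n$ one at a time splits the operator into $n$ factors. We
write down one vector, a pure tensor times a product of Vandermonde
determinants, that is an eigenvector of every factor. The eigenvalues are
$(\alpha(\zeta)+c(\Box))/\dim\zeta$, one for each box of $\Lambda$. The same
insertion step also shows that $T_z$ is well defined.

\begin{Remarks}
\textbf{(a)} Formula (\ref{Main}) is proved in Ref.~\cite{KOV} for trivial $G$,
and in Ref.~\cite{StrahovFinite} for finite $G$. The only earlier proof for
infinite $G$ known to us is that of Strahov \cite[Sections 7 and 8]{Strahov}.
It computes the characters of the inducing representations, applies Frobenius
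reciprocity, passes to Schur functions by the Frobenius character formula, and
quotes the hook-content formula for a specialization of Schur functions. None of
these four steps occurs below. In particular, the factors
$\alpha(\zeta)+c(\Box)$ are derived here, not quoted. Strahov's method also
handles weights that depend on the lengths of cycles; Theorem \ref{ThmMain} does
not require these, and we do not treat them. His standing assumption that
$\widehat G$ is at most countable plays no role in our argument.\\
\textbf{(b)} Several ideas are borrowed. The reduction in Section
\ref{SecProof} is that of Refs.~\cite{KOV,Strahov}. The factorization
(\ref{Rec}) is the Haar integral form of an identity for Jucys--Murphy elements,
due to Jucys \cite{Jucys} for trivial $G$ and to Wang \cite[Section 3.1]{Wang}
for finite $G$. Wang also notes the underlying coset decomposition. That the
eigenvalues of the Jucys--Murphy elements of $S_n$ are contents was found by
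Jucys \cite{Jucys} and Murphy \cite{Murphy}. Proposition \ref{PropContent} is a
special case of this fact, and the identity $Q=0$ in its proof is a classical
Garnir relation, see James \cite[Section 7]{James}. All of these are proved below
in the form in which we use them.\\
\textbf{(c)} For finite $G$, one could also obtain (\ref{Main}) by combining
Wang's identity with the full spectrum of the Jucys--Murphy elements of
$S_n(G)$. This spectrum is found by the Okounkov--Vershik method in Pushkarev
\cite{Pushkarev} and in Mishra and Srinivasan \cite{MS}, and from the branching
rule and a character formula in Hora \cite[Section 2]{Hora}. Working with a
single vector makes that theory unnecessary, and applies to all compact groups
at once. We do not even use that the $n$ factors commute.\\
\textbf{(d)} Besides the Schur and Peter--Weyl theory of compact groups, we cite
two things. The first is the construction of the irreducible representations of
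$S_n(G)$, which gives the label $\Lambda$ its meaning. The second is the hook
length formula, which is itself the limit $z\to\infty$ of (\ref{Main}) for
trivial $G$. Both are stated in Section \ref{SecIrr}, and neither involves $z$.
\end{Remarks}

\subsection{Organization of the paper}
\textbf{Section \ref{SecNot}} fixes the notation, and \textbf{Section
\ref{SecProj}} describes the insertion step. In \textbf{Section \ref{SecRep}} we
recall the definition of $\chi_z$ and check that it is correct. \textbf{Section
\ref{SecProof}} reduces Theorem \ref{ThmMain} to the evaluation of one operator,
which is carried out in \textbf{Section \ref{SecKey}}.

\section{Notation}\label{SecNot}
\subsection{Representations of $G$}
All integrals over compact groups are taken with respect to the normalized Haar
measure. For each $\zeta\in\widehat G$ fix a unitary representation
$(\pi^\zeta,V^\zeta)$ of class $\zeta$, and let $\dim\zeta$ be its dimension.
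Since $z$ is central, Schur's lemma and a comparison of traces give
\begin{equation}\label{Schur1}
\int_G z(g)\pi^\zeta(g^{-1})\,dg=\frac{\alpha(\zeta)}{\dim\zeta}\,\Id.
\end{equation}
For $v\in V^\zeta$ and $v'\in V^\eta$, the Schur orthogonality relations say that
\begin{equation}\label{Schur2}
\int_G\pi^\zeta(g)v\otimes\pi^\eta(g^{-1})v'\,dg=
\begin{cases}
(v'\otimes v)/\dim\zeta,&\zeta=\eta,\\
0,&\zeta\neq\eta.
\end{cases}
\end{equation}
Indeed, the inner product of the left-hand side with $w\otimes w'$ is
$\int_G\langle\pi^\zeta(g)v,w\rangle
\overline{\langle\pi^\eta(g)w',v'\rangle}\,dg$. This equals
$\langle v',w\rangle\langle v,w'\rangle/\dim\zeta$ if $\zeta=\eta$, and vanishes
otherwise; see Folland \cite[Chapter 5]{Folland}.

\subsection{The group $S_n(G)$ and the function $\varphi_n$}\label{SecArrows}
We picture an element $((g_1,\ldots,g_n),s)$ of $S_n(G)$ as a system of arrows
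$i\to s(i)$, $1\leq i\leq n$, in which the arrow ending at $j$ has the label
$g_j$. The group law is composition: if $y$ has the arrow $i\xrightarrow{a}j$ and
$x$ has the arrow $j\xrightarrow{b}k$, then $xy$ has the arrow
$i\xrightarrow{ba}k$. We regard $G^n$, $S_n$ and $S_{n-1}(G)$ as subgroups of
$S_n(G)$, and put $S_\infty(G)=\bigcup_nS_n(G)$. The group $S_0(G)$ is trivial.
For $g\in G$, the copy of $g$ in the $k$th factor of $G^n$ is denoted by
$g^{(k)}$.

Composing the labels around a cycle $\gamma$ of $x\in S_n(G)$ gives an element
$g_\gamma\in G$, the cycle product, defined up to conjugacy. Set
$$
\varphi_n(x)=\prod_\gamma z(g_\gamma),\qquad\varphi_0=1,
$$
where $\gamma$ runs over all cycles of $x$ in $\{1,\ldots,n\}$, fixed points
included. Conjugation by a permutation renumbers the points, and conjugation by
$(a_1,\ldots,a_n)\in G^n$ changes the label $g$ of an arrow $i\to j$ to
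$a_jga_i^{-1}$. Hence the continuous function $\varphi_n$ is central.

\section{The canonical projection and its fibers}\label{SecProj}
The canonical projection $p:S_k(G)\to S_{k-1}(G)$ erases the point $k$. A loop at
$k$ is deleted, and a path $i\xrightarrow{a}k\xrightarrow{b}j$ with $i,j<k$ is
replaced by $i\xrightarrow{ba}j$. To insert the point back, define for $g\in G$
$$
\tau_{kk}(g)=g^{(k)},\qquad
\tau_{ik}(g)=(i\,k)\,g^{(i)}(g^{-1})^{(k)}\quad(i<k).
$$
For $i<k$ the element $\tau_{ik}(g)$ is the involution with the arrows
$i\xrightarrow{g}k\xrightarrow{g^{-1}}i$.

\begin{prop}\label{PropInsert}
Every $y\in S_k(G)$ is uniquely of the form $y=x\tau_{ik}(g)$ with
$x\in S_{k-1}(G)$, $1\leq i\leq k$ and $g\in G$. Here $x=p(y)$, and
\begin{equation}\label{Weight}
\frac{\varphi_k(y)}{\varphi_{k-1}(x)}=
\begin{cases}
z(g),&i=k,\\
1,&i<k.
\end{cases}
\end{equation}
Moreover, for every continuous function $f$ on $S_k(G)$,
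\begin{equation}\label{Haar}
k\int_{S_k(G)}f(y)\,dy=
\sum_{i=1}^k\int_G\int_{S_{k-1}(G)}f\bigl(x\tau_{ik}(g)\bigr)\,dx\,dg.
\end{equation}
\end{prop}

\begin{proof}
Passing from $x$ to $x\tau_{kk}(g)$ adds a loop at $k$ with the label $g$. For
$i<k$, passing from $x$ to $x\tau_{ik}(g)$ replaces the arrow
$i\xrightarrow{a}j$ of $x$ by
$$
i\xrightarrow{\;g\;}k\xrightarrow{\,ag^{-1}\,}j,
$$
which changes no cycle product. These operations produce each element of
$p^{-1}(x)$ exactly once. This proves all the assertions except (\ref{Haar}). The
Haar measure of $S_k(G)$ is the product of the uniform measure on $S_k$ and the
Haar measures on the labels. So (\ref{Haar}) holds because
$(s,i)\mapsto s\cdot(i\,k)$ is a bijection
$S_{k-1}\times\{1,\ldots,k\}\to S_k$, where $(k\,k)$ means the identity, and
because $(a,g)\mapsto(ag^{-1},g)$ preserves the Haar measure of $G^2$.
\end{proof}

\section{The representation $T_z$ and its character}\label{SecRep}
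The following definition is that of Strahov \cite[Sections 3--6]{Strahov},
written in terms of $\varphi_n$.

\begin{defn}\label{DefT}
The Ewens measure on $S_n(G)$ is
$d\mu_n(x)=\frac{n!}{(I)_n}|\varphi_n(x)|^2dx$. Let $(\mathfrak S_G,\mu)$ be the
projective limit of the spaces $(S_n(G),\mu_n)$ under the canonical projections.
A pair $W=(w_1,w_2)$ of elements of $S_\infty(G)$ acts on
$x=(x_n)\in\mathfrak S_G$ and on $f\in L^2(\mathfrak S_G,\mu)$ by
$$
(xW)_n=w_2^{-1}x_nw_1,\qquad
\bigl(T_z(W)f\bigr)(x)=\frac{\varphi_n(w_2^{-1}x_nw_1)}{\varphi_n(x_n)}\,f(xW),
$$
where $n$ is any index with $w_1,w_2\in S_n(G)$. The character of $T_z$ is
$\chi_z(w)=\langle T_z(w,e)\mathbf 1,\mathbf 1\rangle$, where $e$ is the unit
element and $\mathbf 1$ is the constant function $1$.
\end{defn}

\begin{prop}\label{PropChar}
Definition \ref{DefT} gives a probability measure $\mu$ and a unitary
representation $T_z$. For $w\in S_n(G)$,
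\begin{equation}\label{Char}
\chi_z(w)=\frac{n!}{(I)_n}\int_{S_n(G)}\varphi_n(xw)\overline{\varphi_n(x)}\,dx.
\end{equation}
\end{prop}

\begin{proof}
By (\ref{Weight}) and (\ref{Haar}), for continuous $f$ on $S_{k-1}(G)$,
$$
k\int_{S_k(G)}f(p(y))|\varphi_k(y)|^2dy
=(I+k-1)\int_{S_{k-1}(G)}f(x)|\varphi_{k-1}(x)|^2dx.
$$
Thus $p$ maps $\mu_k$ to $\mu_{k-1}$. As $\mu_0$ has mass $1$, the limit $\mu$
exists as a Radon probability measure on the compact space $\mathfrak S_G$.

Let $w_1,w_2\in S_{k-1}(G)$ and $y=x\tau_{ik}(g)$. Then
$$
w_2^{-1}yw_1=(w_2^{-1}xw_1)\bigl(w_1^{-1}\tau_{ik}(g)w_1\bigr).
$$
By Section \ref{SecArrows}, conjugation by $w_1$ fixes $\tau_{kk}(g)$ and
preserves the set $\{\tau_{ik}(g):i<k,\ g\in G\}$. Hence $p$ commutes with the
map $y\mapsto w_2^{-1}yw_1$, and the ratio (\ref{Weight}) is invariant under this
map. It follows that $xW$ is well defined, and that the multiplier in $T_z(W)$
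does not depend on $n$.

On continuous functions of $x_n$, multiplication by
$(n!/(I)_n)^{1/2}\varphi_n$ is an isometry into $L^2(S_n(G),dx)$. It turns
$T_z(W)$, for $w_1,w_2\in S_n(G)$, into the two-sided translation by $W$. As $n$
varies, these functions form a dense subspace of $L^2(\mathfrak S_G,\mu)$, so
$T_z$ is a unitary representation. Finally, $\chi_z(w)$ is the integral of
$\varphi_n(xw)/\varphi_n(x)$ against $\mu_n$, which is (\ref{Char}).
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{SecProof}
From now on $\Lambda\in\Y_n(\widehat G)$ is fixed, and $\pi$ is the irreducible
unitary representation of $S_n(G)$ with the character $\chi^\Lambda$. Consider
the operators
$$
A_k=k!\int_{S_k(G)}\varphi_k(y)\pi(y^{-1})\,dy,\qquad0\leq k\leq n.
$$

\begin{thm}\label{ThmKey}
The operator $A_n$ is multiplication by the scalar
$$
\frac{n!}{\DIM\Lambda}\prod_{\zeta\in\widehat G}\;
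\prod_{\Box\in\Lambda(\zeta)}\frac{\alpha(\zeta)+c(\Box)}{h(\Box)}.
$$
\end{thm}

The proof is given in Section \ref{SecKey}. To deduce Theorem \ref{ThmMain}, note
that $\chi_z$ is continuous and central on $S_n(G)$ by (\ref{Char}). The
characters $\chi^\Lambda$ form an orthonormal basis of the central functions in
$L^2(S_n(G),dx)$. Therefore the expansion in Definition \ref{DefM} exists, and
the substitution $y=xw$ in (\ref{Char}) gives
\begin{align*}
\frac{M_z^{(n)}(\Lambda)}{\DIM\Lambda}
&=\int\chi_z(w)\Tr\pi(w^{-1})\,dw\\
&=\frac{n!}{(I)_n}\iint\varphi_n(y)\overline{\varphi_n(x)}\,
\Tr\pi(y^{-1}x)\,dx\,dy
=\frac{\Tr(A_nA_n^*)}{n!\,(I)_n}.
\end{align*}
Inserting Theorem \ref{ThmKey}, we get (\ref{Main}). Since $A_n$ is scalar with
trace $n!\,\langle\varphi_n,\chi^\Lambda\rangle$, the same identity reads
$M_z^{(n)}(\Lambda)=\frac{n!}{(I)_n}|\langle\varphi_n,\chi^\Lambda\rangle|^2$.
By Parseval's identity these numbers add up to the mass of $\mu_n$, which is $1$.
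In particular, the expansion converges uniformly. \qed

\section{Specht polynomials and the proof of Theorem \ref{ThmKey}}\label{SecKey}
\subsection{The irreducible representations of $S_n(G)$}\label{SecIrr}
Number the boxes of $\Lambda$ by $1,\ldots,n$ as follows. Take the nonempty
diagrams one after another, the columns of each diagram from left to right, and
the boxes of each column from top to bottom. Let box $k$ lie in
$\Lambda(\zeta_k)$, let $c_k$ and $h_k$ be its content and hook length, and put
$d_k=\dim\zeta_k$. Denote by $S_\Lambda\cong\prod_\zeta S_{|\Lambda(\zeta)|}$ the
group of permutations that keep every box in its own diagram.

Permutations act on $\C[t_1,\ldots,t_n]$ by $st_i=t_{s(i)}$. Set
$$
\Delta=\prod(t_i-t_j),
$$
where the product is over all pairs $i<j$ in the same column of the same diagram.
Let $P$ be the span of the polynomials $s\Delta$, $s\in S_\Lambda$. For a single
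diagram $\lambda$, this is Specht's model \cite{Specht} of the irreducible
representation of $S_{|\lambda|}$ indexed by $\lambda$. By the hook length
formula of Frame, Robinson, and Thrall \cite{FRT}, its dimension is
$|\lambda|!/\prod_{\Box\in\lambda}h(\Box)$. In general $P$ is the outer tensor
product of these representations, since different diagrams involve different
variables.

The group $H=G^n\rtimes S_\Lambda$ acts on
$$
U=V^{\zeta_1}\otimes\cdots\otimes V^{\zeta_n}\otimes P.
$$
Namely, $g^{(k)}$ acts by $\pi^{\zeta_k}(g)$ on the $k$th factor, while
$s\in S_\Lambda$ permutes the first $n$ factors and acts on $P$ as above. The
representation with the label $\Lambda$ is, by definition,
$\pi=\Ind_H^{S_n(G)}U$. As $\Lambda$ runs over $\Y_n(\widehat G)$, these
representations form a complete list of inequivalent irreducible representations
of $S_n(G)$; see Hirai, Hirai, and Hora \cite[Section 3]{HHH}. The space of $\pi$
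contains $U$ as an $H$-submodule, and
\begin{equation}\label{Dim}
\DIM\Lambda=[S_n:S_\Lambda]\,\dim U=n!\prod_{k=1}^n\frac{d_k}{h_k}.
\end{equation}

\subsection{An identity for the polynomial $\Delta$}
\begin{prop}\label{PropContent}
For $k=1,\ldots,n$,
$$
\sum_{i<k,\;\zeta_i=\zeta_k}(i\,k)\Delta=c_k\Delta.
$$
\end{prop}

\begin{proof}
Let box $k$ be in row $r$ and column $q$ of its diagram. The sum runs over the
$r-1$ boxes above $k$, and over all boxes of the $q-1$ columns to the left of
$k$. Each box above $k$ contributes $-\Delta$. Since $c_k=(q-1)-(r-1)$, it is
enough to show that each column $C$ to the left of $k$ contributes $\Delta$, that
is, that
$$
Q=\Delta-\sum_{i\in C}(i\,k)\Delta
$$
vanishes. The polynomial $\Delta$ is skew-symmetric in the variables indexed by
$C$. Hence $|C|!\,Q=\sum_s\sgn(s)\,s\Delta$, where $s$ runs over the permutations
of $C\cup\{k\}$. So $Q$ is skew-symmetric in the variables indexed by
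$C\cup\{k\}$, and is divisible by $\prod_{i\in C}(t_k-t_i)$. On the other hand,
the column of $k$ is no longer than $C$, so $\Delta$ has degree less than $|C|$
in each of these variables. The same is then true of $Q$, which forces $Q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmKey}}
Since $\varphi_n$ is central, $A_n$ is a scalar operator by Schur's lemma. Choose
nonzero vectors $v_k\in V^{\zeta_k}$ with $v_i=v_k$ whenever $\zeta_i=\zeta_k$.
We evaluate $A_n$ on
$$
u=v\otimes\Delta\in U,\qquad v=v_1\otimes\cdots\otimes v_n.
$$
Recall that $\tau_{ik}(g)$ is an involution for $i<k$. Equations (\ref{Weight})
and (\ref{Haar}) therefore give
\begin{equation}\label{Rec}
A_k=\Bigl(Z_k+\sum_{i<k}R_{ik}\Bigr)A_{k-1},\qquad A_0=\Id,
\end{equation}
where
$$
Z_k=\int_Gz(g)\,\pi\bigl((g^{-1})^{(k)}\bigr)\,dg,\qquad
R_{ik}=\pi\bigl((i\,k)\bigr)\int_G\pi\bigl(g^{(i)}(g^{-1})^{(k)}\bigr)\,dg.
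$$
By (\ref{Schur1}) we have $Z_ku=d_k^{-1}\alpha(\zeta_k)u$. By (\ref{Schur2}), the
integral in $R_{ik}$ sends $u$ to $0$ if $\zeta_i\neq\zeta_k$, and to $d_k^{-1}u$
if $\zeta_i=\zeta_k$. In the second case $(i\,k)$ belongs to $S_\Lambda$ and
fixes $v$, so that $R_{ik}u=d_k^{-1}\,v\otimes(i\,k)\Delta$. Proposition
\ref{PropContent} now yields
$$
\Bigl(Z_k+\sum_{i<k}R_{ik}\Bigr)u=\frac{\alpha(\zeta_k)+c_k}{d_k}\,u.
$$
From (\ref{Rec}) and (\ref{Dim}) we conclude that
$$
A_nu=\prod_{k=1}^n\frac{\alpha(\zeta_k)+c_k}{d_k}\;u
=\frac{n!}{\DIM\Lambda}\prod_{k=1}^n\frac{\alpha(\zeta_k)+c_k}{h_k}\;u.
$$
As $u\neq0$, this completes the proof. \qed

\end{document}
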